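\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6in,textheight=8.5in,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Mal}{Mal'tsev}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\title[Canonical codes for automatic constraints]{Near-optimal canonical codes for automatic constraints with few subpowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When automatic constraints are preserved by an $\ell$-edge operation, their solution relation on $k$ boundary variables is known to have a polynomial-time computable representation of $O(k^\ell)$ bits. We construct a canonical code of $O(k^{\max(2,\ell-1)})$ bits with polynomial-time encoding and decoding. It is quadratic for every 3-edge algebra, which answers a question of Kalampakas. For every finite algebra with few subpowers, its length is at most $3+o(1)$ times the information-theoretic minimum. The factor is $2+o(1)$ for \Mal\ algebras, and it is $1+o(1)$ if the algebra has a majority term or has no 3-edge term. The hypothesis cannot be weakened. For every finite algebra without an edge term, equality of solution relations is coNP-hard for two fixed automata with invariant slices, so no canonical code of any length is computable in polynomial time unless $\mathsf P=\mathsf{NP}$. The codes also apply to the boundary relations of graphoid automata.
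\end{abstract}
\maketitle

\section{Introduction}

A constraint instance induces a relation on any list of its variables. This \emph{boundary relation} may have exponentially many tuples, and many different instances may induce it. A good summary of it should be short, should depend only on the relation, and should be convertible in polynomial time into a form on which one can compute.

Compact representations meet the last requirement. Bulatov and Dalmau used them for \Mal\ constraints \cite{BD}. Berman, Idziak, Markovi\'c, McKenzie, Valeriote, and Willard showed that the finite algebras with few subpowers are those with an edge term \cite{BIMMVW}, and the corresponding algorithm appears in \cite{IMMVW}. Gong, Wang, Khoussainov, and Bulatov introduced constraints described by finite automata \cite{Gong}. Kalampakas proved that, under a fixed $\ell$-edge operation, a compact representation of any boundary relation of such an instance is computable in polynomial time \cite[Theorem~4.5]{Kal}. For a boundary of length $k$ it has $O(k^{\ell-1})$ tuples and $O(k^\ell)$ bits. For one family of 3-edge algebras he obtained canonical codes of $O(k^2)$ bits, and he left open whether effective codes of this size exist for all 3-edge algebras \cite[Section~8]{Kal}.

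We answer this question affirmatively and treat all finite algebras. Let $s(k)$ be the binary logarithm of the number of nonempty $k$-ary invariant relations. Every injective code needs $s(k)-1$ bits in the worst case. An upper bound on $s(k)$ supplies neither an efficient encoder nor an efficient decoder, and our main result provides both. Theorem~\ref{thm:main} gives, for each algebra with an $\ell$-edge term, an effective canonical code of $O(k^{\max(2,\ell-1)})$ bits whose length is at most $(3+o(1))s(k)$. The constant $3$ does not depend on the algebra. It can be replaced by $2$ if there is a \Mal\ term, and by $1$ if there is a majority term or no 3-edge term. We do not know whether $1$ is always attainable.

Theorem~\ref{thm:hard} is the converse. Without an edge term, deciding whether two instances have the same solutions is coNP-hard, even for two fixed automata. Assuming $\mathsf P\ne\mathsf{NP}$, polynomial-time canonical codes therefore exist exactly for the algebras with few subpowers. Bova, Chen, and Valeriote proved the analogous hardness for primitive positive formulas over finite languages whose algebras do not generate congruence modular varieties \cite{BCV}.

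The code describes a relation one coordinate at a time. Each new coordinate is determined by small projections and by a homomorphism into an algebra of bounded size. This decomposition is a form of the parallelogram theorem of Kearnes and Szendrei \cite{KS}, which was applied algorithmically in \cite{BMS}. Our main ingredient is a short, efficiently decodable description of the homomorphism. Fixing boundedly many coordinates confines its values to a class of a solvable congruence. It can then be evaluated from linearly many values by sifting, in the spirit of Sims \cite{Sims} and of \cite{BD}. We show that these values can be stored at the exponential growth rate of the number of homomorphisms. For the small projections we adapt Alekseev's block coding of hereditary graph classes \cite{Ale}.

Primitive positive definitions are another way to describe invariant relations. Bul\'in and Kompatscher prove that short ones exist when the algebra generates a residually finite variety \cite{BK}. Our codes are not formulas and need no such assumption. Our encoder starts from an instance or a compact representation. Unlike the special construction in \cite[Theorem~5.4]{Kal}, it does not accept arbitrary generating sets.

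\section{Boundary relations and canonical codes}\label{sec:prelim}

Fix an algebra $\A$ with finitely many basic operations on a finite set $D$, where $d=|D|\geq2$. Implied constants may depend on $\A$, and logarithms are binary. Write $[n]=\{1,\ldots,n\}$. The restriction of a tuple $x$ to a coordinate set $J$ is $x_J$, its prefix before position $i$ is $x_{<i}$, and $\pr_JR=\{x_J:x\in R\}$.

A relation is \emph{invariant} if it is empty or a subuniverse of a power of $\A$. The subuniverse generated by $W$ is $\gen W$. A subuniverse of a power with $r$ generators has at most $d^{d^r}$ elements. Let $\Sub_k$ be the set of nonempty invariant relations of arity $k\geq1$, and put
\[
 s(k)=\log|\Sub_k|.
\]
The injection $R\mapsto R\times D$ shows that $s$ is nondecreasing.

An \emph{automatic instance over $\A$} has a finite variable set and constraints $(\mathbf v,M)$. Here $\mathbf v$ is an explicit list of variables and $M$ is an NFA whose slice $L(M)\cap D^{|\mathbf v|}$ is promised to be invariant. A solution assigns values to the variables so that every scope spells an accepted word. For a list of $k$ variables, the boundary relation consists of the values of that list under all solutions. All lists may contain repetitions. Boundary relations are invariant, and every member of $\Sub_k$ occurs as one, because finite languages are regular. Empty and nullary relations are recorded by flags and will not be mentioned further.

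For $\ell\geq2$, an \emph{$\ell$-edge term} is a term operation $e$ of arity $\ell+1$ with
\begin{equation}\label{eq:edge}
 \begin{gathered}
 e(x,x,y,y,\ldots,y)=y,\qquad e(x,y,x,y,\ldots,y)=y,\\
 e(y,\ldots,y,\underset{j}{x},y,\ldots,y)=y\qquad(4\leq j\leq\ell+1).
 \end{gathered}
\end{equation}
It is idempotent, and adding a dummy argument gives an $(\ell+1)$-edge term. Having a 2-edge term is equivalent to having a \Mal\ term, and a majority term yields a 3-edge term. Until Section~\ref{sec:hard}, we assume that $\A$ has an edge term, and we fix one, $e$, with $\ell$ least possible. The setting of \cite[Theorem~4.5]{Kal} is the case of an algebra whose only basic operation is an edge operation.

Tuples $u,v$ witness the \emph{fork} $(i,a,b)$ if $u_{<i}=v_{<i}$, $u_i=a$, and $v_i=b$. It is a \emph{minority fork} if $\mu(a,b)=b$, where $\mu$ is the fixed binary term derived from $e$ in \cite[Lemma~3.5]{IMMVW}. A projection is \emph{small} if it has fewer than $\ell$ coordinates. A subset of an $e$-closed relation $R\subseteq D^k$ is an \emph{edge representation} if it has the same minority forks and small projections as $R$. Keeping one witness for each fork and each projected tuple leaves $O(k^{\ell-1})$ tuples. Below, \emph{representation} means an edge representation pruned in this way.

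\begin{thm}[{\cite[Theorem~3.10 and Section~4]{IMMVW}, \cite[Lemma~4.4 and Theorem~4.5]{Kal}}]\label{thm:calculus}
A representation generates its relation under $e$. Products, coordinate identifications, ordered projections, and the imposition of an explicitly listed $e$-closed relation on chosen coordinates are computable on representations in polynomial time. A representation of any boundary relation of an automatic instance over $\A$ is computable in polynomial time.
\end{thm}

\begin{lem}[Least witnesses]\label{lem:least}
From a representation of $R$, one can compute in polynomial time the lexicographically least tuple of $R$ extending a given partial assignment, or detect that there is none. One can also compute a representation $E(R)$ that depends only on $R$.
\end{lem}
\begin{proof}
Singletons are $e$-closed. Impose the assignment, and then fix the remaining coordinates in order, each to the least value that leaves the relation nonempty. To form $E(R)$, take the least witness of every tuple in every small projection. For every minority fork $(i,a,b)$, add both halves of the least member of
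\[
 \{(u,v)\in R\times R:u_{<i}=v_{<i},\ u_i=a,\ v_i=b\}.
\]
This relation has a computable representation by Theorem~\ref{thm:calculus}. List the chosen tuples lexicographically.
\end{proof}

\begin{defi}
A \emph{canonical code} is a family of injective maps $\Sub_k\to\{0,1\}^*$. Its \emph{length} $L(k)$ is the maximum length of a codeword at arity $k$. It is \emph{effective} if the codeword of $R$ is computable from any representation of $R$, and a representation of $R$ is computable from $k$ and the codeword, both in time polynomial in $k$.
\end{defi}

There are fewer than $2^{L+1}$ binary strings of length at most $L$. Hence every canonical code satisfies $L(k)>s(k)-1$.

\section{One-coordinate extensions}\label{sec:extension}

A \emph{factor} is a quotient $\C=\B/\phi$ of a nonempty subalgebra $\B\leq\A$. There are finitely many factors, and their elements are subsets of $D$. For $S\in\Sub_n$ and a surjective homomorphism $g:S\to\C$, put
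\[
 G_g=\{(u,b):u\in S,\ b\in g(u)\}\in\Sub_{n+1}.
\]

Now let $T\in\Sub_{n+1}$, $S=\pr_{[n]}T$, and $B=\pr_{\{n+1\}}T$. The relation
\begin{equation}\label{eq:link}
 \{(a,b):(u,a),(u,b)\in T\text{ for some }u\}
\end{equation}
is reflexive on $B$, symmetric, and invariant. Its transitive closure $\phi$ is therefore a congruence of $\B$. Setting $g_T(u)=a/\phi$ for $(u,a)\in T$ defines a surjective homomorphism $g_T:S\to\B/\phi$.

The next two lemmas show that $g_T$ and the small projections determine $T$. They are a special case of the parallelogram theorem of \cite{KS}, and we include a direct proof.

\begin{lem}[Completing a rectangle]\label{lem:rectangle}
Let $U\subseteq D^{n+1}$ be $e$-closed, and let $t=(u,b)$ satisfy $t_J\in\pr_JU$ whenever $|J|<\ell$. If $(u,a),(v,a),(v,b)\in U$ for some $v$ and $a$, then $t\in U$.
\end{lem}
\begin{proof}
We use induction on $n$. If $n+1<\ell$, the conclusion is one of the hypotheses. Otherwise, for each $j\in[\ell-1]$, delete coordinate $j$ and apply the induction hypothesis. This gives $t^j\in U$ agreeing with $t$ outside coordinate $j$. Write $t^1=(w,b)$ and $c=e(b,a,b,\ldots,b)$. The identities~\eqref{eq:edge} give
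\begin{align*}
 e\bigl(t^1,(u,a),t^1,t^2,\ldots,t^{\ell-1}\bigr)&=(u,c),\\
 e\bigl((v,b),(v,a),t^1,t^1,\ldots,t^1\bigr)&=(w,c),\\
 e\bigl((w,c),(u,c),t^1,t^2,\ldots,t^{\ell-1}\bigr)&=(u,b).
\end{align*}
In the first and third lines, coordinate $1$ uses the second identity, and the coordinates $2,\ldots,\ell-1$ use the last family. The first identity accounts for the first $n$ coordinates of the second line and the last coordinate of the third. The three results belong to $U$ in turn.
\end{proof}

\begin{lem}[Extension formula]\label{lem:extension}
For $T\in\Sub_{n+1}$ and $g=g_T$,
\[
 T=\{t\in G_g:t_J\in\pr_JT\text{ whenever }|J|<\ell\}.
\]
\end{lem}
\begin{proof}
Clearly $T$ is contained in the right side. Suppose that $t=(u,b)$ belongs to the right side but not to $T$. Choose a maximal $e$-closed set $U$ with $T\subseteq U\subseteq D^{n+1}\setminus\{t\}$. We claim that
\begin{equation}\label{eq:rect}
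 (x,a'),(y,a'),(y,b')\in U\quad\Longrightarrow\quad(x,b')\in U.
\end{equation}
If not, maximality gives $t=f((x,b'),z^1,\ldots,z^r)$ for a term $f$ in $e$ and tuples $z^i\in U$. The map $z\mapsto f(z,z^1,\ldots,z^r)$ preserves $U$ and acts on each coordinate separately. It sends the three given tuples to tuples of the form $(u,a''),(v,a''),(v,b)$. Lemma~\ref{lem:rectangle} then gives $t\in U$, a contradiction.

Choose $a$ with $(u,a)\in T$. Since $b\in g(u)$, a chain of pairs from~\eqref{eq:link} joins $a$ to $b$. Applying~\eqref{eq:rect} along the chain again gives $t\in U$.
\end{proof}

\begin{lem}[Effective extension]\label{lem:effective}
The following tasks take polynomial time.
\begin{enumerate}
\item[(a)] From a representation of $T$, compute the factor $\B/\phi$ and evaluate $g_T$ at a given tuple of $S$.
\item[(b)] From a representation $F$ of $S$ and the values on $F$ of a surjective homomorphism $g:S\to\C$, compute a representation of $G_g$.
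\item[(c)] From a representation of $G_{g_T}$ and the small projections of $T$, compute a representation of $T$.
\end{enumerate}
\end{lem}
\begin{proof}
The relation~\eqref{eq:link} is obtained from $T\times T$ by identifications and a projection. Together with Lemma~\ref{lem:least}, this proves~(a).

For~(b), take each $J\subseteq[n]$ with $|J|<\ell$ and close $\{(u_J,g(u)):u\in F\}$ under $e$, keeping a full witness $u\in S$ for each new element. The closure has bounded size. It equals $\{(u_J,g(u)):u\in S\}$, since $F$ generates $S$. Let $W$ consist of $F$ and all these witnesses. The set $\{(u,b):u\in W,\ b\in g(u)\}$ has all small projections of $G_g$. It has the minority forks in the first $n$ positions because $F\subseteq W$. It has all forks in the last position because $g(W)=C$. Prune it.

For~(c), impose the polynomially many small projections by Theorem~\ref{thm:calculus} and apply Lemma~\ref{lem:extension}.
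\end{proof}

\section{Homomorphisms and bounded cores}\label{sec:hom}

Let $H(n)$ be the largest number of surjective homomorphisms from one member of $\Sub_n$ onto one factor. Duplicating a coordinate shows that $H$ is nondecreasing. In this section we encode such a homomorphism effectively in $\log H(n)+o(n)$ bits. We need the following standard facts.

\begin{thm}[{\cite{BIMMVW}, \cite[Chapters~4 and~5]{FM}}]\label{thm:commutator}
An algebra with an edge term generates a congruence modular variety. In such a variety the commutator is monotone, distributes over joins, and satisfies $[\alpha,\beta]\leq\alpha\wedge\beta$. If $g$ is a surjective homomorphism and $g\alpha$ is the congruence generated by the image of $\alpha$, then $g[\alpha,\beta]=[g\alpha,g\beta]$. There is a term $q_1$ such that $q_1(x,x,z)=z$, and $(q_1(a,b,b),a)\in[\theta,\theta]$ whenever $(a,b)$ lies in a congruence $\theta$.
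\end{thm}

Put $\rho^{(0)}=\rho$ and $\rho^{(i+1)}=[\rho^{(i)},\rho^{(i)}]$. The congruence $\rho$ is \emph{solvable} if this sequence reaches the equality relation. In a factor, it then does so within $d$ steps. Define
\[
 q_{i+1}(x,y,z)=q_1\bigl(x,q_i(x,y,y),q_i(x,y,z)\bigr),\qquad q=q_d.
\]
By induction, $q_i(x,x,z)=z$, and $(q_i(a,b,b),a)\in\rho^{(i)}$ for $(a,b)\in\rho$. Consequently,
\begin{equation}\label{eq:q}
 q(x,x,z)=z,\qquad q(a,b,b)=a\quad\text{if $(a,b)$ lies in a solvable congruence of a factor.}
\end{equation}

Fix $S\in\Sub_n$ and a surjective homomorphism $g:S\to\C$ onto a factor.

\begin{lem}[Controlling coordinates]\label{lem:control}
There is a set $J\subseteq[n]$ with $|J|<d$ such that
\begin{equation}\label{eq:control}
 q(g(x),g(y),g(y))=g(x)\qquad\text{for all }x,y\in S\text{ with }x_J=y_J.
\end{equation}
If $\A$ has a majority term, then $x_J=y_J$ even implies $g(x)=g(y)$. Such a set, depending only on $g$, is computable in polynomial time from a representation of $G_g$.
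\end{lem}
\begin{proof}
For $K\subseteq[n]$, let $\eta_K$ be the kernel of the projection of $S$ onto $K$, and put $\rho_K=g\eta_K$. These congruences decrease as $K$ grows, and $\rho_{[n]}$ is equality. Start with $J=\varnothing$. As long as some $j$ satisfies $\rho_{J\cup\{j\}}\ne\rho_J$, add the least such $j$ to $J$. Each addition increases the number of classes, so fewer than $d$ additions occur.

Put $\rho=\rho_J$ for the final set $J$. For $K\supseteq J$ and $j\in[n]$,
\[
 [\rho_K,\rho]=[\rho_K,\rho_{J\cup\{j\}}]=g[\eta_K,\eta_{J\cup\{j\}}]\leq g(\eta_K\wedge\eta_{J\cup\{j\}})=\rho_{K\cup\{j\}}.
\]
Induction gives $\rho^{(i)}\leq\rho_{J\cup[i]}$ for $0\leq i\leq n$. Thus $\rho$ is solvable, and~\eqref{eq:q} proves~\eqref{eq:control}.

A majority term makes the congruence lattice of $S$ distributive. In that case
\[
 \eta_J\vee\ker g=\bigwedge_{j\in[n]}(\eta_{J\cup\{j\}}\vee\ker g)=\eta_{[n]}\vee\ker g=\ker g.
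\]

Finally, $\rho_K$ is the transitive closure of $\{(g(x),g(y)):x_K=y_K\}$. This relation is read from a projection of $G_g\times G_g$ after identifying the two copies of each coordinate in $K$.
\end{proof}

Fix this set $J$. The homomorphism $x\mapsto(x_J,g(x))$ takes at most $d^d$ values. For each value it takes on $E(S)$, choose the first tuple of $E(S)$ with that value. Call the chosen set $O_0$, and call $O=\gen{O_0}$ the \emph{core}. Its size is bounded by a constant. Since $E(S)$ generates $S$,
\begin{equation}\label{eq:core}
 \pr_JO=\pr_JS,\qquad g(O)=C.
\end{equation}
The \emph{header} of $g$ lists $J$, the positions of the members of $O_0$ in $E(S)$, and the values of $g$ on $O$. It has $O(\log(n+1))$ bits.

For $o\in O$, $i\in[n]$, and $b\in D$, consider the least $v\in S$ with
\[
 v_J=o_J,\qquad v_{<i}=o_{<i},\qquad v_i=b.
\]
If it exists, we call it a \emph{pivot of level $i$}. All pivots are computable from $E(S)$ and the header by Lemma~\ref{lem:least}. A tuple of $S$ is \emph{anchored at level $i$} if it agrees with some member of $O$ on $J\cup[i]$. By~\eqref{eq:core}, every tuple is anchored at level $0$. The tuples anchored at level $n$ are those of $O$.

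\begin{lem}[Sifting]\label{lem:sift}
Given $E(S)$, the header, and the values of $g$ on all pivots of levels greater than $j$, one can evaluate $g$ in polynomial time at any tuple anchored at level $j$.
\end{lem}
\begin{proof}
Suppose that $x$ agrees with $o\in O$ on $J\cup[i-1]$, where $j<i\leq n$. The pivot $v$ for $(o,i,x_i)$ exists, because $x$ satisfies its defining conditions. It agrees with $x$ on $J\cup[i]$, and $g(v)$ is known. Choose $o'\in O$ with $g(o')=g(v)$, and put
\[
 x'=q(x,v,o')\in S.
\]
The identity in~\eqref{eq:q} shows that $x'$ agrees with $o'$ on $J\cup[i]$. By~\eqref{eq:control},
\[
 g(x')=q(g(x),g(v),g(v))=g(x).
\]
After the steps $i=j+1,\ldots,n$, we reach a member of $O$ with the same value as the original tuple. The header contains that value.
\end{proof}

There are $O(n)$ pivots, so $g$ already has an effective description of $O(n)$ bits. The next lemma removes the redundancy from this description. Its decoder does not have to decide which assignments to the pivots extend to homomorphisms on $S$. It only lists a sufficiently small superset of the possibilities for one block at a time.

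\begin{lem}[Block coding]\label{lem:block}
There is a constant $c$ such that, for every $m\geq1$, the homomorphism $g$ is determined by $S$, $\C$, $m$, and a string of at most
\begin{equation}\label{eq:block}
 \lceil n/m\rceil\bigl(\log H(m+c)+1\bigr)+O(\log(n+1))
\end{equation}
bits. For $m=O(\sqrt{\log\log(n+4)})$, the string is computable in polynomial time from a representation of $G_g$, and $g$ can be evaluated in polynomial time from $E(S)$ and the string.
\end{lem}
\begin{proof}
The string begins with the header. Divide $[n]$ into $\lceil n/m\rceil$ consecutive intervals of length at most $m$, and process them from right to left. When $I=\{j+1,\ldots,j'\}$ is reached, the values on the pivots of levels greater than $j'$ are known. Let $X$ be the subalgebra generated by $O$ and the pivots with levels in $I$.

Call a homomorphism $p:X\to\C$ a \emph{candidate} if it agrees with $g$ on $O$ and satisfies
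\begin{equation}\label{eq:candidate}
 p(x)=g(q(x,y,o))
\end{equation}
for all $x,y\in X$ that agree on $J\cup[j']$ and all $o\in O$ with $g(o)=p(y)$. The tuple $q(x,y,o)$ agrees with $o$ on $J\cup[j']$. Hence Lemma~\ref{lem:sift} computes the right side of~\eqref{eq:candidate} from known values, and the decoder can list the candidates. The restriction of $g$ to $X$ is a candidate by~\eqref{eq:control}. Append its index in the lexicographically ordered list, using the least number of bits that suffices for that list. This reveals the values on the pivots with levels in $I$. After the last interval, Lemma~\ref{lem:sift} evaluates $g$ everywhere.

We bound the number of candidates. Every generator of $X$ agrees with a member of $O$ on $J\cup[j]$. Since $O$ is a subalgebra,
\[
 \pr_{J\cup[j]}X=\pr_{J\cup[j]}O.
\]
This set has at most $|O|$ elements, so its members are distinguished by a set $K\subseteq J\cup[j]$ of at most $|O|$ coordinates. Suppose that $x,y\in X$ agree on $K\cup I$ and that $g(x)=g(y)$. Then they agree on $J\cup[j']$. For a candidate $p$, choose $o\in O$ with $g(o)=p(y)$. Equations~\eqref{eq:candidate} and~\eqref{eq:q} give
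\[
 p(x)=q(g(x),g(y),p(y))=p(y).
\]
Thus every candidate factors through the homomorphism $\pi(x)=(x_{K\cup I},g(x))$. The algebra $\pi(X)$ is a homomorphic image of
\[
 Y=\{(x_{K\cup I},b):x\in X,\ b\in g(x)\}\in\Sub_{|K\cup I|+1}.
\]
Candidates are surjective by~\eqref{eq:core}, and distinct candidates induce distinct homomorphisms $Y\to\C$. Their number is therefore at most $H(m+c)$, where $c-1$ is the constant bounding $|O|$. This proves~\eqref{eq:block}.

The algebra $X$ has $O(m)$ generators, so $|X|\leq d^{d^{O(m)}}$. There are $d^{O(m)}$ assignments to the generators to test. For the stated range of $m$, both quantities are polynomially bounded in $n$. Thus $X$ and its candidates can be listed in polynomial time. The encoder evaluates $g$ from $G_g$ and simulates the decoder.
\end{proof}

The same function $H$ also gives a lower bound on $s$.

\begin{prop}[The homomorphism rate]\label{prop:rate}
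The limit $h=\lim_{n\to\infty}n^{-1}\log H(n)$ exists and is finite. The string of Lemma~\ref{lem:block} can be chosen to have at most $hn+o(n)$ bits, uniformly in $S$ and $g$, with polynomial-time encoding and evaluation. Moreover,
\begin{equation}\label{eq:independent}
 s(k)\geq(k-m)\log H(m)\qquad(1\leq m\leq k),
\end{equation}
and hence $s(k)\geq hk^2/4-o(k^2)$.
\end{prop}
\begin{proof}
For fixed $S$, $\C$, and $m$, distinct homomorphisms have distinct strings. Thus $\log H(n)$ exceeds~\eqref{eq:block} by at most $1$. For every fixed $m$, it follows that
\[
 \limsup_{n\to\infty}\frac{\log H(n)}n\leq\frac{\log H(m+c)+1}m.
\]
The left side is finite. Taking the lower limit in $m$ proves that the limit exists. With $m=\lceil\sqrt{\log\log(n+4)}\rceil$, the bound~\eqref{eq:block} becomes $hn+o(n)$.

For~\eqref{eq:independent}, choose $S'\in\Sub_m$ with $H(m)$ surjective homomorphisms onto one factor. Every sequence $g_1,\ldots,g_{k-m}$ of them defines an invariant relation
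\[
 \{(u,b_1,\ldots,b_{k-m}):u\in S',\ b_i\in g_i(u)\text{ for all }i\},
\]
and this relation determines the sequence. The last assertion follows with $m=\lfloor k/2\rfloor$.
\end{proof}

With a majority term there are so few homomorphisms that they can be listed.

\begin{lem}[Majority terms]\label{lem:majority}
Suppose that $\A$ has a majority term. Then $n\leq H(n)=O(n^{d-1})$, so $h=0$. All surjective homomorphisms $S\to\C$ can be listed in polynomial time from $E(S)$, and
\[
 s(k)\geq(1-o(1))\,k\log H(k).
\]
\end{lem}
\begin{proof}
The coordinate projections of $\A^n$ give $H(n)\geq n$. By Lemma~\ref{lem:control}, each surjective homomorphism $S\to\C$ factors through $\pr_JS$ for some $|J|<d$. Each such projection has bounded size and is generated by $\pr_JE(S)$. This gives the upper bound and the listing. Repetitions are removed by comparing values on $E(S)$.

For large $k$, choose $S'\in\Sub_k$ with $H(k)$ surjective homomorphisms onto one factor. Assign to each a set of exactly $d-1$ coordinates through which it factors. Put $m=\lceil k/\log k\rceil$. A random $m$-element subset of $[k]$ contains a given such set with probability
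\[
 \binom m{d-1}\Big/\binom k{d-1}=\Omega\bigl((\log k)^{-(d-1)}\bigr).
\]
For some $m$-element set $I$, at least this fraction of the homomorphisms factor through $\pr_IS'$. Hence $\log H(m)\geq\log H(k)-O(\log\log k)$. Since $\log H(k)\geq\log k$, the claim follows from~\eqref{eq:independent}.
\end{proof}

\section{Projection tables}\label{sec:tables}

Assume in this section that $\ell\geq3$, and put $r=\ell-1$. For $k\geq r$, the \emph{table family} of $R\in\Sub_k$ is $(\pr_JR)_{|J|=r}$. It determines all small projections. Let $t(k)$ be the logarithm of the number of distinct table families at arity $k$. Then
\begin{equation}\label{eq:t}
 t(k)\leq s(k),\qquad t(k)\leq d^r\binom kr.
\end{equation}
Table families are closed under deleting coordinates, so the methods for hereditary classes in \cite{Ale,BT} apply to them.

\begin{lem}[Table coding]\label{lem:tables}
The ratio $t(k)/\binom kr$ is nonincreasing. If $\gamma$ is its limit, then table families have an encoding of length
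\[
 \gamma\binom kr+o(k^r)\leq t(k)+o(k^r)
\]
that can be computed and inverted in polynomial time.
\end{lem}
\begin{proof}
Regard a table family at arity $k+1$ as a vector indexed by the $r$-subsets of $[k+1]$. Deleting one coordinate leaves a table family at arity $k$. Each index survives exactly $k+1-r$ of the $k+1$ possible deletions. Shearer's inequality \cite{CGFS} gives
\[
 (k+1-r)\,t(k+1)\leq(k+1)\,t(k),
\]
which is the asserted monotonicity.

Put $m=\lceil\sqrt{\log\log(k+4)}\rceil$, and let $p$ be the least prime with $mp\geq k$. By the prime number theorem, $mp=(1+o(1))k$. For large $k$ we have $r\leq m\leq p$, and the finitely many other arities are stored directly. Pad $R$ with unconstrained coordinates to arity $mp$. Arrange the coordinates in $m$ rows, as the set $\{0,\ldots,m-1\}\times\mathbb F_p$.

Every polynomial $f$ over $\mathbb F_p$ of degree less than $r$ defines a block $\{(i,f(i)):0\leq i<m\}$. For each of these $p^r$ blocks, store the index of its table family among all table families at arity $m$. This takes at most $t(m)+1$ bits. The list of families is computable in polynomial time, since $D^m$ has only $2^{d^m}=k^{o(1)}$ subsets.

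By interpolation, every $r$-set with elements in distinct rows lies in a block. There are $O(k^r/m)$ other $r$-sets, and we store their tables with $d^r$ bits each. Since $m\to\infty$, the total length is at most
\[
 p^r\Bigl((\gamma+o(1))\binom mr+1\Bigr)+O(k^r/m)=\gamma\binom kr+o(k^r).\qedhere
\]
\end{proof}

\section{Near-optimal canonical codes}\label{sec:main}

To absorb the error terms, we need the order-of-magnitude lower bounds on $s$ that go back to \cite{BIMMVW}. We give the arguments, since the first is used again in Section~\ref{sec:hard}.

Let $\mathbf x,\mathbf y\in D^{d^2}$ list the first and second entries of all pairs in $D^2$. For $w\in\{0,1\}^n$, form $\widehat w\in D^{nd^2}$ by replacing each $1$ with $\mathbf x$ and each $0$ with $\mathbf y$. Put $\widehat W=\{\widehat w:w\in W\}$. An algebra has an \emph{$m$-cube term} if $\widehat{0^m}$ is generated by the tuples $\widehat v$ with $v\in\{0,1\}^m\setminus\{0^m\}$. For $m\geq2$, this holds exactly when it has an $m$-edge term \cite{BIMMVW}. The following lemma applies to every finite algebra.

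\begin{lem}[Boolean separation]\label{lem:cube}
Let $w\in\{0,1\}^n$ have exactly $m\geq1$ zeros, and let no member of $W\subseteq\{0,1\}^n$ be coordinatewise at most $w$. If $\A$ has no $\max(m,2)$-edge term, then $\widehat w\notin\gen{\widehat W}$.
\end{lem}
\begin{proof}
Every member of $W$ has a $1$ at some zero of $w$. Project onto the blocks at these zeros, taking the block twice if $m=1$. Membership of $\widehat w$ in $\gen{\widehat W}$ would give a $\max(m,2)$-cube term.
\end{proof}

\begin{lem}[Lower bounds]\label{lem:lower}
If $\ell\geq3$, then $s(k)=\Omega(k^{\ell-1})$. If $\ell=2$ and $\A$ has no majority term, then $s(k)=\Omega(k^2)$.
\end{lem}
\begin{proof}
Suppose that $\ell\geq3$, so there is no $(\ell-1)$-edge term. Words of length $n$ with exactly $\ell-1$ zeros are pairwise incomparable. By Lemma~\ref{lem:cube}, distinct nonempty sets $W$ of such words give distinct relations $\gen{\widehat W}$. Thus $s(nd^2)\geq\binom n{\ell-1}-1$ for $n\geq\ell$. Monotonicity of $s$ proves the first claim.

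Now let $\A$ have a \Mal\ term $f$ and no majority term. By the theorems of Pixley and J\'onsson \cite[Section~II.12]{BS}, its variety is not congruence distributive, and the free algebra on three generators has a nondistributive congruence lattice. This lattice is modular and so contains a diamond. Factoring by the bottom of the diamond gives an algebra $\mathbf F$ with congruences $\alpha_1,\alpha_2,\alpha_3$ whose pairwise meets are $0$ and whose pairwise joins equal some $\delta\ne0$. We have
\[
 [\delta,\delta]=[\alpha_1\vee\alpha_2,\alpha_1\vee\alpha_3]\leq\alpha_1\vee(\alpha_2\wedge\alpha_3)=\alpha_1.
\]
Similarly $[\delta,\delta]\leq\alpha_2$, so $\delta$ is abelian.

By \cite[Chapter~5]{FM}, the $\delta$-class of any element $o$ is an abelian group with zero $o$ under $x+y=f(x,o,y)$. Moreover, the graph of $f$ restricted to $\delta$-related triples is a subuniverse of $\mathbf F^4$. Every matrix $M\in\{0,1\}^{n\times n}$ therefore defines a subuniverse
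\[
 \Bigl\{(o,x,y)\in F\times F^n\times F^n:(x_j,o)\in\delta\text{ for all }j,\ \ y_i=\sum_jM_{ij}x_j\text{ for all }i\Bigr\},
\]
with sums taken in the group with zero $o$. Some $\delta$-class is nontrivial, so distinct matrices give distinct subuniverses. The algebra $\mathbf F$ is a homomorphic image of a subalgebra of $\A^{d^3}$. Taking preimages gives $s((2n+1)d^3)\geq n^2$.
\end{proof}

\begin{thm}[Canonical codes with few subpowers]\label{thm:main}
Let $\A$ be a finite algebra with at least two elements, finitely many basic operations, and an $\ell$-edge term. Then $\A$ has an effective canonical code of length $L(k)=O(k^{\max(2,\ell-1)})$ such that
\[
 L(k)\leq(\kappa+o(1))\,s(k),\qquad
 \kappa=\begin{cases}
 1&\text{if $\A$ has a majority term or has no 3-edge term},\\
 2&\text{if $\A$ has a \Mal\ term and no majority term},\\
 3&\text{otherwise}.
 \end{cases}
\]
If $\A$ has both a \Mal\ term and a majority term, then $L(k)=O(k\log k)$. The codeword of any boundary relation of an automatic instance over $\A$ is computable in polynomial time.
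\end{thm}
\begin{proof}
We may take $\ell$ least possible. Relations of arity less than $\ell$ are stored explicitly. For $R\in\Sub_k$ with $k\geq\ell$, put $R_n=\pr_{[n]}R$. Let $g_n:R_n\to\C_n$ be the homomorphism associated with $T=R_{n+1}$ in Section~\ref{sec:extension}.

The codeword begins with the small projections of $R$. We use Lemma~\ref{lem:tables} if $\ell\geq3$, and we store the $k$ unary projections directly if $\ell=2$. For $n=1,\ldots,k-1$, the codeword then contains the name of $\C_n$ and the string for $g_n$ from Proposition~\ref{prop:rate}. There is one exception. If $\ell=2$ and $\A$ has a majority term, we store instead the index of $g_n$ in the list from Lemma~\ref{lem:majority}, ordered by values on $E(R_n)$.

All choices depend only on $R$. The encoder computes the relations $R_n$ by Theorem~\ref{thm:calculus}, and it computes $\C_n$ and $G_{g_n}$ by Lemma~\ref{lem:effective}(a) and~(b). Hence it runs in polynomial time.

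The decoder first recovers the small projections, which include $R_1$. Given $E(R_n)$, it reads $\C_n$ and evaluates $g_n$ on $E(R_n)$. It then obtains $E(R_{n+1})$ from Lemma~\ref{lem:effective}(b) and~(c) and Lemma~\ref{lem:least}. The length of each field is determined by what has already been read. Thus the code is injective and effective. The assertion about instances follows from Theorem~\ref{thm:calculus}.

It remains to estimate the length. Outside the exceptional case, the homomorphisms take at most $\sum_{n<k}(hn+o(n))=hk^2/2+o(k^2)$ bits. Therefore
\begin{equation}\label{eq:length}
 L(k)\leq\begin{cases}
 t(k)+hk^2/2+o(k^{\ell-1})&\text{if }\ell\geq3,\\
 hk^2/2+o(k^2)&\text{if }\ell=2.
 \end{cases}
\end{equation}
By~\eqref{eq:t}, this is $O(k^{\max(2,\ell-1)})$. Lemma~\ref{lem:lower} shows that the error terms in~\eqref{eq:length} are $o(s(k))$. We also have $t(k)\leq s(k)$, and Proposition~\ref{prop:rate} gives $hk^2/2\leq2s(k)+o(k^2)$.

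These estimates give $\kappa=2$ for $\ell=2$ and $\kappa=3$ for $\ell=3$. If $\ell\geq4$, the term $hk^2/2$ is $o(s(k))$, so $\kappa=1$. If $\ell=3$ and there is a majority term, then $h=0$, and again $\kappa=1$.

In the exceptional case, $L(k)\leq k\log H(k)+O(k)$. By Lemma~\ref{lem:majority}, this is $O(k\log k)$ and at most $(1+o(1))s(k)$.
\end{proof}

\begin{cor}[Leading term]\label{cor:leading}
If the least edge parameter is $\ell\geq4$, then there is a constant $\gamma>0$ such that both $L(k)$ and $s(k)$ equal $(\gamma+o(1))\binom k{\ell-1}$.
\end{cor}
\begin{proof}
Combine $t(k)\leq s(k)\leq L(k)+1$ with~\eqref{eq:length} and Lemma~\ref{lem:tables}. Positivity follows from Lemma~\ref{lem:lower}.
\end{proof}

\begin{cor}[Calculus of codes]\label{cor:calculus}
Products, intersections, coordinate identifications, and ordered projections are computable on codewords in polynomial time. Membership and inclusion are decidable in polynomial time. Two relations of the same arity are equal exactly when their codewords are equal.
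\end{cor}
\begin{proof}
Decode, apply Theorem~\ref{thm:calculus}, and encode the result. An intersection is a product followed by identifications and a projection. Membership is covered by Lemma~\ref{lem:least}, and $R\subseteq R'$ holds exactly when $E(R)\subseteq R'$.
\end{proof}

\section{Graphoid automata and canonical boundaries}\label{sec:graphs}

We follow the conventions of \cite[Section~6]{Kal}. A graphoid automaton with state set $D$ assigns a transition relation to each hyperedge label and has two regular boundary languages. A run on a graph assigns states to the vertices so that every hyperedge satisfies its transition relation. It is accepting if the ordered input and output lists spell words of the two languages. The boundary relation of the graph records the states on these lists over all runs.

\begin{cor}[Canonical graph boundaries]\label{cor:graphs}
Fix a graphoid automaton whose transition relations and boundary slices are invariant under an algebra $\A$ as in Theorem~\ref{thm:main}. The codeword of the boundary relation of a graph, taken over all runs or over accepting runs, is computable in polynomial time. Serial and parallel composition of boundary relations are computable on codewords in polynomial time.

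For each such $\A$, there is a fixed automaton of this kind for which every injective encoding of the $k$-coordinate boundary relations needs more than $s(k)-1$ bits.
\end{cor}
\begin{proof}
Use a variable for each vertex and a constraint for each hyperedge. For accepting runs, add the two boundary constraints. This is an automatic instance over $\A$, so Theorem~\ref{thm:main} applies. Both compositions consist of a product, identifications, and an ordered projection, and Corollary~\ref{cor:calculus} performs these.

Aichinger, Mayr, and McKenzie prove that a finite algebra with few subpowers has one invariant relation from which every subalgebra of a finite power is primitive positive definable \cite[Corollary~6.4]{AMM}. Take it as the only transition relation, and let both boundary languages be $D^*$. A definition becomes a graph with one vertex per variable and one hyperedge per relational atom, where equalities identify vertices. Hence every member of $\Sub_k$ is a boundary relation.
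\end{proof}

\section{Comparison without an edge term}\label{sec:hard}

We now drop the assumption that $\A$ has an edge term. Call a language over an alphabet $\Omega$ \emph{saturated} if it is closed under permuting the letters of a word and under duplicating one letter of a word.

\begin{lem}\label{lem:regular}
Every saturated language over a finite alphabet is regular.
\end{lem}
\begin{proof}
Membership depends only on the vector of letter counts. For each fixed support $\Sigma\subseteq\Omega$, the count vectors of the members form an upward closed subset of $\mathbb N_{>0}^\Sigma$. By Dickson's lemma it has finitely many minimal elements. Thus membership depends only on the counts truncated at a fixed threshold, which a DFA can maintain.
\end{proof}

\begin{thm}[Necessity of few subpowers]\label{thm:hard}
Let $\A$ be a finite algebra with no edge term. There are two fixed DFAs, all of whose slices are invariant, such that equality of the solution relations of two instances using these DFAs is coNP-hard. Unless $\mathsf P=\mathsf{NP}$, no canonical code for $\A$, of any length, is computable in polynomial time from automatic instances.
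\end{thm}
\begin{proof}
For $n\geq1$, let $P_n$ consist of the Boolean words made of $n$ blocks of length three, none equal to $000$. Let $Q_n$ consist of the Boolean words made of $n$ blocks of length four, at least one of which satisfies $(w_1\vee w_2)\wedge(w_3\vee w_4)$. Both sets are nonempty and upward closed. Define
\[
 L_P=\bigcup_{n\geq1}\gen{\widehat{P_n}},\qquad L_Q=\bigcup_{n\geq1}\gen{\widehat{Q_n}}.
\]
All slices of these languages are invariant. View them as languages over the block alphabets $D^{3d^2}$ and $D^{4d^2}$, respectively. Permuting blocks and duplicating a block are homomorphisms between powers of $\A$, and they send the displayed generators to generators. Both languages are therefore saturated. By Lemma~\ref{lem:regular} they are regular over the block alphabets, and hence over $D$. Fix DFAs for them.

Satisfiability is NP-complete for formulas with exactly three literals in each clause and exactly two occurrences of each literal \cite{BKS}. Given such a formula $\Phi$, introduce a group of $d^2$ instance variables for each literal occurrence. The first constraint applies $L_P$ to these groups, listed clause by clause. The second applies $L_Q$ to the same groups, listed variable by variable, with the two positive occurrences before the two negative ones. Let $\mathcal I_1$ contain the first constraint, and let $\mathcal I_2$ contain both.

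Identify a Boolean word with a set of occurrences. Let $P$ be the family of sets that meet every clause, and let $Q$ be the family of sets that contain two complementary occurrences. In a common coordinate order, the two constraints define $\gen{\widehat P}$ and $\gen{\widehat Q}$. The instances have the same solutions exactly when $\gen{\widehat P}\subseteq\gen{\widehat Q}$.

This inclusion holds if $P\subseteq Q$. Conversely, let $w\in P\setminus Q$. Since $Q$ is nonempty and upward closed, $w$ has a zero and no member of $Q$ lies below $w$. Lemma~\ref{lem:cube} gives $\widehat w\notin\gen{\widehat Q}$, so the inclusion fails.

Finally, $P\setminus Q$ is nonempty exactly when $\Phi$ is satisfiable. Thus the instances have the same solutions exactly when $\Phi$ is unsatisfiable. A canonical code computable in polynomial time would decide this by a comparison of two strings.
\end{proof}

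\section{Concluding remarks}

Assuming $\mathsf P\neq\mathsf{NP}$, the boundary relations of automatic instances over a finite algebra have a polynomial-time canonical code exactly when the algebra has few subpowers. In that case efficiency costs at most a factor $3+o(1)$ in length. It costs nothing in the leading term if the algebra has a majority term or has no 3-edge term. These are statements about a fixed algebra. The bound on the size of a core is very large, and we have not tried to optimize the lower-order terms or the running time.

We have not proved that the factor $1+o(1)$ is attainable for algebras with a 3-edge term and no majority term. The analysis loses at two points. The upper bound charges each homomorphism at the maximal rate $h$, whereas~\eqref{eq:independent} uses half of the coordinates to build a domain with many homomorphisms. In addition, tables and homomorphisms are stored separately, although they need not vary independently. Closing this gap appears to require the leading quadratic term of $s(k)$. Whether $s(k)/k^2$ converges for all these algebras is also left open here.

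\end{document}
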